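\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qand}{\quad \text{and} \quad}

\title[Nilpotency class and restricted enveloping algebras]{Restricted Lie algebras of different nilpotency class\\ with isomorphic restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, over every field of positive characteristic, the restricted enveloping algebra of a finite-dimensional $p$-nilpotent restricted Lie algebra determines neither its nilpotency class nor its derived length. In fact it detects no non-trivial Lie identity other than commutativity.
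\end{abstract}

\section{Introduction}

The restricted enveloping algebra $u(L)$ of a finite-dimensional $p$-nilpotent restricted Lie algebra $L$ is the Lie-theoretic counterpart of the modular group algebra of a finite $p$-group, and it raises the same question:

\begin{quote}
{\bf The Restricted Isomorphism Problem}: If $u(L)$ and $u(H)$ are isomorphic algebras, must $L$ and $H$ be isomorphic?
\end{quote}

X.~Garc\'{\i}a-Mart\'{\i}nez recently gave counterexamples over every field of positive characteristic \cite{GM26}. It remains to decide which properties of $L$ can be recovered from $u(L)$. The most basic one was left undecided in the work of H.~Usefi \cite{Use10} and, to our knowledge, has been open since:

\begin{quote}
{\bf The Nilpotency Class Problem}: Let $L$ and $H$ be finite-dimensional $p$-nilpotent restricted Lie algebras with $u(L)\cong u(H)$. Do $L$ and $H$ have the same nilpotency class?
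\end{quote}

We answer it in the negative, together with the same question for the derived length.

\begin{theorem*}
Let $k$ be a field of characteristic $p>0$ and let $c\ge 2$. There are finite-dimensional $p$-nilpotent restricted Lie algebras $L$ and $H$ over $k$, of nilpotency classes $c$ and $c+1$ respectively, such that $u(L)\cong u(H)$. If $c=2^d-1$, they can be chosen to have derived lengths $d$ and $d+1$. If $c=2$ and $p$ is odd, they can be chosen to have dimension $4$.
\end{theorem*}

The same examples settle the question for all Lie identities at once:

\begin{corollary*}
Let $k$ be a field of characteristic $p>0$ and let $\V$ be a proper variety of Lie algebras over $k$ containing a non-abelian nilpotent Lie algebra. There are finite-dimensional $p$-nilpotent restricted Lie algebras $L\in \V$ and $H\notin \V$ such that $u(L)\cong u(H)$. In particular, $u(L)$ does not determine whether $L$ is metabelian, nor whether $L$ is $m$-Engel for a given $m\ge 2$.
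\end{corollary*}

The earlier results on the nilpotency class were all positive. D.~Riley and Usefi proved that the class of a nilpotent Lie algebra is determined by its universal enveloping algebra over any field \cite{RU07}. In characteristic zero the nilpotent Lie algebra itself is determined \cite{CPRW24}, although this fails in small characteristic \cite{SU11}. In the restricted case, Usefi showed that over a perfect field $u(L)$ determines a finite-dimensional $p$-nilpotent $L$ when $L$ is abelian, and that it always determines the largest quotient of class at most $2$ whose derived subalgebra has zero $p$-map. He also showed that the classes of $L$ and $H$ differ by at most one when $u(L)\cong u(H)$ \cite{Use10}. These and related results are surveyed in \cite{Use15}.

For a finite $p$-group $G$ the corresponding question is one of the open problems on modular group algebras discussed in \cite[Section~8]{Mar22}. C.~Bagi\'{n}ski and A.~Konovalov showed that $kG$ determines the class of $G$ in several cases, for instance when the class is $2$ or $G'$ is cyclic \cite{BK07}. The counterexamples to the Modular Isomorphism Problem found by D.~Garc\'{\i}a-Lucas, L.~Margolis and \'{A}.~del R\'{\i}o \cite{GLMdR22} do not decide the question, as they all have class $3$.

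Our method comes from that paper. One fixes the associative algebra and perturbs its generators by elements of the square of the augmentation ideal. The new elements still generate. The perturbation is chosen so that the commutator relations change, while the additivity of $p$-th powers in a commutative subalgebra preserves the power relations. The counterexamples of \cite{GLMdR22} were carried over to restricted Lie algebras, in the sense of a negative answer to the isomorphism problem, in \cite{GM26}, which is the work closest to ours. What we add is a perturbation that changes the last term of the lower central series. It exploits that, for $z\in L$, the element $z^{[p]}$ lies in $L$ and is also a product in $u(L)$. As an element of $L$ it can be out of reach of all Lie brackets, while as a product it is an iterated commutator of any prescribed length.

The statements above are sharp in several respects. Commutativity is detected by $u(L)$, and the classes cannot differ by more than one, so the theorem realizes every possible pair of distinct classes. Dimension $4$ is the smallest possible, because a nilpotent Lie algebra of smaller dimension has class at most $2$. The hypothesis of the corollary is also necessary: if a non-zero variety contains no non-abelian nilpotent algebra, then a nilpotent $L$ belongs to it exactly when $u(L)$ is commutative.

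We do not settle the question for finite $p$-groups, and by \cite{BK07} our examples with $c=2$ have no analogue among groups. We also do not know whether the derived lengths of $L$ and $H$ can differ by more than one.

\section{The Lie algebras}

Throughout, $k$ is a field of characteristic $p>0$. We denote the $p$-map of a restricted Lie algebra $L$ by $x\mapsto x^{[p]}$, its lower central series by $\gamma_i(L)$ and its derived series by $L^{(i)}$. We identify $L$ with its image in $u(L)$, so that $x^{[p]}=x^p$. We use the following facts from \cite[Chapter~V, \S 7]{Jac62}. The algebra $u(L)$ has dimension $p^{\dim L}$. If a Lie algebra has a basis $(b_i)$ and elements $b_i'$ with $(\ad b_i)^p=\ad b_i'$, then it has a unique $p$-map with $b_i^{[p]}=b_i'$. A Lie homomorphism between restricted Lie algebras is restricted if it respects the $p$-maps on a spanning set. Finally, if $x$ is an element of an associative $k$-algebra and $C$ is a commutative subalgebra with $[x,C]\subseteq C$, then Jacobson's formula for the $p$-th power of a sum reduces to
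\begin{equation}\label{Jacobson}
(x+g)^p=x^p+(\ad x)^{p-1}(g)+g^p \qquad (g\in C).
\end{equation}

Fix $c\ge 2$ and put $n=c+2$. Let $\n$ be the restricted Lie algebra of strictly upper triangular $n\times n$ matrices over $k$, and let $E_{ij}$ be the matrix units. To distinguish it from the product in an enveloping algebra, we write $X*Y$ for the matrix product and $X^{*r}$ for matrix powers, so that $X^{[p]}=X^{*p}$. Set
$$e=E_{1n} \qand \tau(X)=X_{n-1,n} \quad (X\in \n).$$
Then $\tau(X*Y)=0$ for all $X,Y\in\n$.

Let $M$ be the abelian restricted Lie algebra with basis $y_1,\dots,y_c,t,w$, where we abbreviate $z=y_1$, and with $p$-map given by
$$z^{[p]}=w, \qquad y_2^{[p]}=\dots=y_c^{[p]}=t^{[p]}=w^{[p]}=0.$$
Let $\n$ act on $M$ by
$$X\cdot y_j=\sum_{i<j}X_{ij}y_i, \qquad X\cdot t=\tau(X)z, \qquad X\cdot w=0.$$
We have $(X*Y)\cdot m=X\cdot(Y\cdot m)$ for every $m\in M$, so we can form the semidirect product $S=\n\ltimes M$. In $S$ we have $(\ad X)^p=\ad X^{[p]}$ for $X\in\n$. For $m\in M$ we have $(\ad m)^2=0$, and $m^{[p]}\in kw$ is central. Thus $S$ has a unique $p$-map extending those of $\n$ and $M$. The elements $e$, $z$ and $w$ are central in $S$, and $e^{[p]}=w^{[p]}=0$. Hence $ke$ and $k(e+w)$ are restricted ideals, and we define
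$$L=S/ke \qand H=S/k(e+w).$$
For $c=2$ these algebras have dimension $9$. Apart from the examples of dimension $4$, our results will be read off from the next statement.

\begin{proposition*}
The restricted Lie algebras $L$ and $H$ are $p$-nilpotent. The first has class $c$ and contains a copy of $\n/ke$, while the second has class $c+1$ and contains a copy of $\n$. Nevertheless, the algebras $u(L)$ and $u(H)$ are isomorphic.
\end{proposition*}

\begin{proof}
Both $M$ and $S/M\cong\n$ are $p$-nilpotent, and hence so are $S$, $L$ and $H$. As a Lie algebra, $S$ is graded by the positive integers if we put
$$\deg E_{ij}=j-i,\qquad \deg y_j=c+1-j,\qquad \deg t=c-1,\qquad \deg w=1.$$
The only non-zero component of degree greater than $c$ is $ke$, which has degree $c+1$. Therefore $\gamma_{c+1}(S)\subseteq ke$ and $\gamma_{c+2}(S)=0$. So $L$ has class at most $c$ and $H$ has class at most $c+1$. On the other hand, $L$ contains $\n/ke$, which has class $c$. As $\n\cap k(e+w)=0$, the algebra $H$ contains a copy of $\n$, which has class $c+1$.

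To compare the enveloping algebras we construct an automorphism of $u(S)$ which maps $e$ to $e+w$. For $X\in\n$ consider the following elements of the commutative subalgebra $u(M)$ of $u(S)$:
$$a(X)=\sum_{j=1}^c X_{jn}\,y_j,\qquad b(X)=\sum_{j=1}^c X_{j,n-1}\,y_j,$$
$$f(X)=z^{p-2}\big(z\,a(X)-t\,b(X)\big).$$
They depend linearly on $X$, and
\begin{equation}\label{fe}
f(e)=z^{p}=w.
\end{equation}
Each monomial occurring in $f(X)$ is either $z^p=w$ or a multiple of one of $y_2,\dots,y_c,t$. All of these have zero $p$-th power, so
\begin{equation}\label{fp}
f(X)^p=0.
\end{equation}

Let $X,Y\in\n$. Since $n-1=c+1$ and $Y$ is strictly upper triangular,
$$(X*Y)_{i,n-1}=\sum_{j=1}^c X_{ij}Y_{j,n-1} \qand (X*Y)_{in}=\sum_{j=1}^c X_{ij}Y_{jn}+X_{i,n-1}\tau(Y).$$
In $u(S)$ this gives
\begin{equation}\label{ab}
[X,b(Y)]=b(X*Y) \qand [X,a(Y)]=a(X*Y)-\tau(Y)\,b(X).
\end{equation}
As $z$ is central and $[X,t]=\tau(X)z$, we obtain
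\begin{equation}\label{Xf}
[X,f(Y)]=f(X*Y)-z^{p-1}\big(\tau(X)\,b(Y)+\tau(Y)\,b(X)\big).
\end{equation}

Define a linear map $\varphi\colon S\to u(S)$ by
$$\varphi(X)=X+f(X)\quad (X\in\n) \qand \varphi(m)=m\quad (m\in M).$$
The last term of \eqref{Xf} is symmetric in $X$ and $Y$, and $f(X)$ commutes with $f(Y)$. Therefore
$$[\varphi(X),\varphi(Y)]=[X,Y]+[X,f(Y)]-[Y,f(X)]=[X,Y]+f([X,Y]).$$
Moreover $[\varphi(X),m]=[X,m]$ for $m\in M$. Thus $\varphi$ preserves Lie brackets.

Next we check that $\varphi$ preserves $p$-th powers, which is clear on $M$. We claim that
$$(\ad X)^r\big(f(X)\big)=f\big(X^{*(r+1)}\big)-(r+1)\,\tau(X)\,z^{p-1}\,b(X^{*r})$$
for every $X\in\n$ and $r\ge1$. For $r=1$ this is \eqref{Xf}. To pass from $r$ to $r+1$, apply $\ad X$ to both sides and use \eqref{ab}, \eqref{Xf} and $\tau(X^{*(r+1)})=0$. For $r=p-1$ the last term of the formula vanishes. Hence, by \eqref{Jacobson} and \eqref{fp},
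$$\varphi(X)^p=X^p+(\ad X)^{p-1}\big(f(X)\big)+f(X)^p=X^{[p]}+f(X^{[p]})=\varphi(X^{[p]}).$$

So $\varphi$ is a restricted homomorphism, and it extends to an algebra endomorphism of $u(S)$. Its image contains $u(M)$, and hence it contains $X=\varphi(X)-f(X)$ for every $X\in\n$. As $u(S)$ is finite-dimensional, $\varphi$ is an automorphism. By \eqref{fe} we have $\varphi(e)=e+w$, and therefore
$$u(L)\cong u(S)/e\,u(S)\cong u(S)/(e+w)\,u(S)\cong u(H).\qedhere$$
\end{proof}

\begin{proof}[Proof of the Theorem]
The first assertion is contained in the proposition. Suppose that $c=2^d-1$. The subalgebra $\n^{(i)}$ is spanned by the $E_{rs}$ with $s-r\ge 2^i$. So $\n/ke$ has derived length $d$ and $\n$ has derived length $d+1$. Moreover, $L^{(d)}\subseteq\gamma_{2^d}(L)=0$ and $H^{(d+1)}\subseteq\gamma_{2^{d+1}}(H)=0$. Thus $L$ and $H$ have derived lengths $d$ and $d+1$.

Now let $p$ be odd. Consider the following restricted Lie algebras with basis $x,y,z,w$, where the brackets and $p$-th powers of basis elements which are not listed are zero:
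\begin{eqnarray*}
L_0&:& [x,y]=z,\quad z^{[p]}=w;\\
H_0&:& [x,y]=z,\quad [x,z]=w,\quad z^{[p]}=w.
\end{eqnarray*}
These $p$-maps exist because in both algebras $w$ is central and $(\ad v)^3=0$ for every $v$. The algebras are $p$-nilpotent, of classes $2$ and $3$. In $u(L_0)$ put
$$\widetilde{y}=y+\tfrac12 z^{p-2}y^2 \qand \widetilde{z}=z+z^{p-1}y.$$
These elements commute with each other and with $w$. Since $[x,y]=z$ is central and $y^p=0$, we have
$$[x,\widetilde{y}]=\widetilde{z},\qquad [x,\widetilde{z}]=z^p=w,\qquad \widetilde{y}^{\,p}=0,\qquad \widetilde{z}^{\,p}=w.$$
So $x,\widetilde{y},\widetilde{z},w$ satisfy the relations of $H_0$, and they define a homomorphism $u(H_0)\to u(L_0)$. The augmentation ideal $I$ of $u(L_0)$ is nilpotent, $x$ and $y$ span $I$ modulo $I^2$, and $\widetilde{y}\equiv y \bmod I^2$. Hence $x$ and $\widetilde{y}$ generate $u(L_0)$, and the homomorphism is surjective. Both algebras have dimension $p^4$, so it is an isomorphism.
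\end{proof}

\begin{proof}[Proof of the Corollary]
Let $N$ be a non-abelian nilpotent algebra in $\V$. An identity of $\V$ with a non-zero linear term would force $N=0$, as one sees by setting all variables but one equal to zero. An identity whose lowest non-zero term has degree $2$ would similarly force $\gamma_2(N)\subseteq\gamma_3(N)$, and so $N$ would be abelian. As $\V$ is proper, there is therefore an integer $c\ge2$ such that $c+1$ is the least degree of a non-zero homogeneous component of an identity of $\V$. Let $F(\xi_1,\xi_2,\dots)$ be an identity with a non-zero component of this degree, and take $L$ and $H$ as in the proposition. Since $L$ has class $c$, it belongs to $\V$.

To prove that $H\notin\V$ it is enough to show that $F$ is not an identity of $\n$. View $F$ in the free associative algebra, and choose a monomial $\xi_{i_1}\cdots\xi_{i_{c+1}}$ which occurs in it with coefficient $\lambda\ne0$. Make the substitution
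$$\xi_i\mapsto\sum_{j\,:\,i_j=i}E_{j,j+1}.$$
The chosen monomial is sent to $e$, and every other monomial of degree at least $c+1$ is sent to $0$. So $F$ takes the value $\lambda e\ne0$.
\end{proof}

For completeness we recall why the classes cannot differ by more than one, a fact due to Usefi \cite{Use10}. Let $K\neq 0$ be a finite-dimensional $p$-nilpotent restricted Lie algebra. The augmentation ideal $I$ of $u(K)$ is its radical, and $K$ spans $I$ modulo $I^2$. Hence $\gamma_i(K)+I^{i+1}=\gamma_i(I)+I^{i+1}$, where $I$ is viewed as a Lie algebra. So the largest $s$ with $\gamma_s(K)\not\subseteq I^{s+1}$ depends only on the algebra $u(K)$. By the description of the dimension subalgebras in \cite{RS95}, $K\cap I^m$ is spanned by the elements $v^{p^j}$ with $v\in\gamma_i(K)$ and $ip^j\ge m$. It follows that $[K\cap I^m,K]\subseteq\gamma_{m+1}(K)$. As $\gamma_{s+1}(K)\subseteq I^{s+2}$, we get $\gamma_{s+2}(K)\subseteq\gamma_{s+3}(K)$, and so $\gamma_{s+2}(K)=0$. Thus the class of $K$ is $s$ or $s+1$. By the theorem, both values can occur for the same algebra $u(K)$.

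\begin{thebibliography}{GLMdR22}

\bibitem[BK07]{BK07}
C.~Bagi\'{n}ski and A.~Konovalov, \emph{The modular isomorphism problem for finite $p$-groups with a cyclic subgroup of index $p^2$}, Groups St.~Andrews 2005, Vol.~1, London Math. Soc. Lecture Note Ser., vol.~339, Cambridge Univ. Press, 2007, pp.~186--193.

\bibitem[CPRW24]{CPRW24}
R.~Campos, D.~Petersen, D.~Robert-Nicoud, and F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. \textbf{233} (2024), 195--238.

\bibitem[GLMdR22]{GLMdR22}
D.~Garc\'{\i}a-Lucas, L.~Margolis, and \'{A}.~del R\'{\i}o, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022), 269--274.

\bibitem[GM26]{GM26}
X.~Garc\'{\i}a-Mart\'{\i}nez, \emph{Non-isomorphic restricted Lie algebras with isomorphic restricted enveloping algebras}, arXiv:2606.17282 (2026).

\bibitem[Jac62]{Jac62}
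N.~Jacobson, \emph{Lie algebras}, Interscience, New York--London, 1962.

\bibitem[Mar22]{Mar22}
L.~Margolis, \emph{The modular isomorphism problem: a survey}, Jahresber. Dtsch. Math.-Ver. \textbf{124} (2022), 157--196.

\bibitem[RS95]{RS95}
D.~M. Riley and A.~Shalev, \emph{Restricted Lie algebras and their envelopes}, Canad. J. Math. \textbf{47} (1995), 146--164.

\bibitem[RU07]{RU07}
D.~Riley and H.~Usefi, \emph{The isomorphism problem for universal enveloping algebras of Lie algebras}, Algebr. Represent. Theory \textbf{10} (2007), 517--532.

\bibitem[SU11]{SU11}
C.~Schneider and H.~Usefi, \emph{The isomorphism problem for universal enveloping algebras of nilpotent Lie algebras}, J. Algebra \textbf{337} (2011), 126--140.

\bibitem[Use10]{Use10}
H.~Usefi, \emph{Isomorphism invariants of restricted enveloping algebras}, Pacific J. Math. \textbf{246} (2010), 487--494.

\bibitem[Use15]{Use15}
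H.~Usefi, \emph{Isomorphism invariants of enveloping algebras}, Noncommutative rings and their applications, Contemp. Math., vol.~634, Amer. Math. Soc., Providence, RI, 2015, pp.~253--265.

\end{thebibliography}

\end{document}
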